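\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\co}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\hd}{\mathit{hd}}

\title{A Classification Theorem for ATL\\ with Imperfect Information:\\ Complexity, Fixpoints and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For every $\omega$-regular objective, we determine the exact complexity of deciding whether a coalition with imperfect information and perfect recall can enforce it in a finite game structure. The problem is either decidable or complete for one of $\Sigma^0_1$, $\Pi^0_1$, $\Sigma^0_2$, $\Sigma^1_1$, $\Sigma^1_2$. The last case occurs exactly when no deterministic B\"uchi automaton recognises the objective, as in $\co{1,2}FG\,p$. The same line separates the objectives that have a fixpoint characterisation from those that have none. It also governs the game played on common knowledge neighbourhoods. On one side this game is provably determined; on the other, its determinacy for finite structures is equivalent to the large cardinal axiom ``$0^\sharp$ exists''. Finally, we find the Turing degree of model checking ATL and ATL$^*$ under the objective, subjective and common knowledge semantics.
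\end{abstract}

\section{Introduction}

Alternating-time Temporal Logic (ATL) and its extension ATL$^*$ \cite{AHK} express what coalitions of agents can enforce. Under imperfect information, an agent must act in the same way in situations that it cannot tell apart \cite{JH}. The case of one agent with perfect recall is well understood. The subset construction \cite{Reif}, combined with determinisation of automata, yields a finite game of perfect information. This gives decidability, finite-memory strategies, determinacy and a fixpoint description of the winning region \cite{BL}. For coalitions, decidability is lost \cite{PR79,PR90,DT}. In this paper we determine what becomes of each of the four properties.

Belardinelli, Dima, Malvone and Tiplea \cite{BDMT} study coalitions through games whose moves are partial strategies on common knowledge neighbourhoods. They give a Gale-Stewart theorem for their bisimulation games, which have a safety objective, and ask when it extends to a full determinacy theorem for multi-agent games. A second question concerns fixpoints. Dima, Maubert and Pinchinat \cite{DMP} showed that ATL with imperfect information is not contained in the epistemic $\mu$-calculus; see \cite{BJ,JKK} for memoryless strategies. These results concern particular calculi, and leave open whether a richer one could succeed.

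On the degree of undecidability, the closest work is Janin's \cite{Janin}. In a related model of distributed games, he proved $\Sigma^0_1$-completeness for reachability, $\Pi^0_1$-completeness for safety, and $\Sigma^1_1$-hardness for $\omega$-regular conditions. We recover these bounds along the way. His paper also announces arithmetical bounds for weak parity conditions, and membership in $\Sigma^1_1$ for all $\omega$-regular ones. By Theorem~\ref{thm:class}, neither holds for the game structures of ATL.

We classify all $\omega$-regular objectives into six degrees. The main dividing line runs between the \emph{recurrence} objectives, recognised by deterministic B\"uchi automata, and all others. For a recurrence objective, winning is described by one greatest and one least fixpoint over finite sets of histories, and the game on common knowledge neighbourhoods is determined. For any other objective, winning is $\Sigma^1_2$-complete. No least fixed-point formula defines it over any computable presentation of the game, and determinacy is equivalent to the existence of $0^\sharp$. So in this form, the question of \cite{BDMT} cannot be answered positively in ZFC, even for finite structures and the objective $FG\,p$. Our strategies are pure throughout; for determinacy in mixed strategies see \cite{Shmaya}.

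A reduction from the halting problem makes the agents produce one computation. We need a continuum of computations, one for each infinite sequence $b$ chosen by nature, all sharing an input $x$ chosen by the coalition. The agents must see $b$, since they carry out the computation, yet $x$ must not depend on $b$. Two agents suffice, because nature may show them different sequences. The objective $FG\,p$ can then say that a tree computed from $x$ has no infinite branch.

Several ingredients are borrowed. Checking two agents against each other on adjacent parts of a computation goes back to \cite{PR79,PR90,DT}. The game on neighbourhoods is the tracking construction of Berwanger, Kaiser and Puchala \cite{BKP}. The loop patterns are those of Landweber and Wagner \cite{Landweber,Wagner}, and the breakpoint construction is due to Miyano and Hayashi \cite{MH}. Finkel \cite{Finkel} earlier tied determinacy to $0^\sharp$ for games specified by one-counter automata.

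{\bf Scheme of the paper.} Sec.~\ref{sec:atl} fixes the logic. Sec.~\ref{sec:sim} shows how two agents can be forced to run a machine, and Sec.~\ref{sec:class} derives the classification. Sec.~\ref{sec:know} introduces knowledge games and settles the fixpoint question, and Sec.~\ref{sec:det} treats their determinacy. Sec.~\ref{sec:nest} deals with nested formulas.

\section{ATL with Imperfect Information}\label{sec:atl}

In this section we fix the syntax and semantics, following \cite{BDMT}, and state the classical results used later.

Formulas of ATL$^*$ are built from atoms by Boolean connectives and operators $\co A\psi$, where $A$ is a set of agents and $\psi$ is an LTL formula over ATL$^*$ formulas. In ATL, $\psi$ must have the form $X\phi$, $G\phi$ or $\phi\,U\phi'$. The \emph{depth} of a formula is the nesting depth of its coalition operators.

\begin{definition}[iCGS]
An iCGS is a tuple $\G=\langle Ag,S,Act,\{\sim_i\}_{i\in Ag},d,\to,\pi\rangle$ with finite sets of agents, states and actions. Each $\sim_i$ is an equivalence on $S$. The set $d(i,s)\neq\emptyset$ of enabled actions is constant on $\sim_i$-classes. The relation $\to$ gives at least one successor to each state and enabled joint action, and $\pi$ labels states with sets of atoms.
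\end{definition}

We say that \emph{nature} chooses among the successors. It may be replaced by one more agent.

\paragraph{Runs.} A \emph{history} is a finite sequence of states and joint actions that follows $\to$, and a \emph{path} is an infinite one. The \emph{time} of a history is its number of transitions, so states are histories of time $0$. The \emph{word} of a history or path is its sequence of labels. A \emph{front} is a nonempty set of histories of the same time. Fronts are finite.

\paragraph{Epistemic neighbourhoods.} We write $h\sim_i h'$ if $h$ and $h'$ have the same time, their states are pairwise $\sim_i$-related, and agent $i$ plays the same actions in both. The \emph{common knowledge neighbourhood} $C_A(h)$ is the connected component of $h$ under $\bigcup_{i\in A}\sim_i$.

\paragraph{Uniform strategies.} A \emph{partial strategy} for $A$ on a set $Q$ of histories gives each $i\in A$ an enabled action at each $h\in Q$, the same at $\sim_i$-related histories. A \emph{strategy} is defined on all histories. Every partial strategy extends to a strategy. We write $succ(Q,\gamma)$ for the set of one-step extensions of members of $Q$ that follow $\gamma$. The \emph{outcomes} of $\sigma$ from a front $Q$ are the paths that extend a member of $Q$ and follow $\sigma$ from there on.

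\begin{definition}[Semantics]
The formula $\co A\psi$ holds at a history $h$ of time $t$ if, for some strategy of $A$, all outcomes from $Q$ satisfy $\psi$ at time $t$. Here $Q=\{h\}$ in the \emph{objective} semantics, $Q=\{h\}\cup\{h'\mid h'\sim_i h\text{ for some }i\in A\}$ in the \emph{subjective} semantics, and $Q=C_A(h)$ in the \emph{common knowledge} semantics. Subformulas of $\psi$ are evaluated at prefixes of the path.
\end{definition}

\paragraph{Objectives.} An \emph{objective} is an $\omega$-regular set $L$ of words. Coalition $A$ \emph{wins} $L$ from a nonempty set $Q\subseteq S$ if it has a strategy all of whose outcomes from $Q$ have their word in $L$. The problem $\Win(L)$ is to decide this, given $\G$, $A$ and $Q$.

Fix a deterministic Muller automaton $D$ for $L$ with all states reachable. A \emph{loop} is the set of states of a nonempty closed walk in $D$. It is accepting ($+$) or rejecting ($-$). We consider four patterns, where an arrow means that the next loop is reachable from the previous one:
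\begin{itemize}
\item[(P1)] $-\to+$;
\item[(P2)] $+\to-$;
\item[(P3)] $+\to-\to+$;
\item[(P4)] an accepting loop is contained in a rejecting loop.
\end{itemize}
Note that P4 implies P3, and P3 implies P1 and P2.

\paragraph{Classical results.} All pointclasses are lightface. For $P\subseteq 2^\omega$, let $GS(P)$ be the game in which Players I and II choose bits in turn, and I wins if the resulting sequence is in $P$. We use the following facts; for F2 and F3 see \cite{Mosch}.
\begin{itemize}
\item[(F1)] $L$ is a recurrence objective, i.e., is recognised by a deterministic B\"uchi automaton, iff $D$ does not have pattern P4 \cite{Landweber}.
\item[(F2)] A set $P\subseteq2^\omega$ is $\Pi^1_1$ iff there is a computable $R$ such that $\alpha\in P$ exactly when no $y\in\omega^\omega$ satisfies $R(\alpha|k,y|k)$ for all $k$. There is a uniformly $\Pi^1_1$ family $(P_k)$ such that $\{k\mid P_k\neq\emptyset\}$ is $\Sigma^1_2$-complete, and hence not $\Pi^1_2$. All this holds uniformly relative to an oracle.
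\item[(F3)] Every nonempty $\Pi^1_1$ subset of $2^\omega$ has a $\Delta^1_2$ member.
\item[(F4)] Borel games are determined \cite{Martin75}. All games with a $\Pi^1_1$ winning set are determined iff $0^\sharp$ exists \cite{Martin70,Harrington}. It does not matter whether moves are bits or integers.
\end{itemize}
The existence of $0^\sharp$ follows from that of a measurable cardinal. It fails in the constructible universe, so ZFC does not prove it, unless ZFC is inconsistent.

\section{Simulating Machines}\label{sec:sim}

In this section we build the finite structure behind all our lower bounds.

\paragraph{Machines.} A \emph{machine} $M$ is a deterministic Turing machine with one tape, whose cells are numbered $1,2,\dots$. The head starts on cell $1$, moves by $\pm1$ at every step, and never leaves the tape. The tape initially holds an infinite word
\[
\langle n;e,x,b\rangle=\#^{\,n-1}\,(e_n,x_n,b_n)\,(e_{n+1},x_{n+1},b_{n+1})\cdots,
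\]
where $e_t$ and $b_t$ are bits and $x_t$ belongs to a finite set, by default $\{0,1\}$. Some non-initial control states are \emph{ticking}. One state may be \emph{final}; once there, $M$ stays there and moves right. We number the steps $n,n+1,\dots$, so the head position at step $t$ satisfies $\hd_t\le t$.

\paragraph{The structure $\G_M$.} There are two agents. In each round $t\ge1$, nature picks bits $e_t,b^1_t,m^1_t,b^2_t,m^2_t$. Agent $i$ observes $e_t,b^i_t,m^i_t$ and nothing else. It then plays any triple $(x^i_t,a^i_t,f^i_t)$, where $a^i_t$ is a tape symbol and $f^i_t$ is a bit.

The \emph{cell} $c_i$ of agent $i$ is the first $t$ with $m^i_t=1$, or $\infty$ if there is none. Agent $i$ \emph{signals} in round $t$ if $c_i\le t$ and $f^i_t=1$. The intention is that $a^i_t$ is the symbol under the head, and that an agent signals when the head is on its cell.

A finite automaton, the \emph{monitor}, reads all bits and actions. It is started in some round $n$, in which $e_n=0$. It keeps a control state $q_t$ of $M$, with $q_n$ initial. In round $t\ge n$ it applies the transition function of $M$ to $(q_t,a^1_t)$, obtaining $q_{t+1}$, a written symbol $w_t$ and a move $v_t=\pm1$.

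The monitor also has a register for cell $c_1$. If $c_1<n$, the register starts with $\#$. Otherwise it is loaded with $(e_t,x^1_t,b^1_t)$ in round $t=c_1$, before the tests below. At the end of each round $t\geq n$ in which agent 1 signals, it is overwritten with $w_t$.

Unless $q_t$ is final, the monitor performs these tests in round $t\ge n$:
\begin{itemize}
\item[(T1)] $x^1_t=x^2_t$.
\item[(T2)] If agent 1 signals, then $a^1_t$ equals the register.
\end{itemize}
If moreover $b^1_s=b^2_s$ for all $n\le s\le t$, it also tests:
\begin{itemize}
\item[(T3)] $a^1_t=a^2_t$.
\item[(T4)] If both agents signal, then $c_1=c_2$.
\item[(T5)] If $t=n$ and $c_i=1$, then agent $i$ signals. If $t>n$, the other agent $j$ signalled in round $t-1$, and $c_i=c_j+v_{t-1}$, then agent $i$ signals.
\end{itemize}
If a test fails, the monitor stops simulating and stays in an \emph{error} state. It needs only finite memory. About the cells, it remembers whether they have been chosen, whether $c_i=1$, and whether $c_1-c_2$ is $-1$, $0$ or $1$.

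A state of $\G_M$ consists of the five bits of the current round and the memory of the monitor. There is also an initial state $s_0$, which every agent recognises and in which only one action is enabled. In $\G_M$ the monitor starts in round $n=1$. In Sec.~\ref{sec:nest} it will be started later, by a public signal, so we allow any $n$ in the next lemma.

Let $Q$ be the front of all histories from $s_0$ of time $n$ with given public observations. A \emph{policy} is a map $\xi$ from sequences $e$ to sequences $x$ such that $\xi(e)_t$ depends only on $e_n,\dots,e_t$. Agent $i$ is \emph{honest for $x$} on a path if, in every round $t\ge n$, it plays $x_t$, announces the symbol scanned at step $t$ of $M$ on $\langle n;e,x,b^i\rangle$, and sets $f^i_t=1$ iff that run has $\hd_t=c_i$. Since $\hd_t\le t$, the honest action depends only on $x_n,\dots,x_t$ and on the agent's observations so far.

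\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item If both agents are honest for the same $x$ on a path, then no error occurs, and the control states are those of $M$ on $\langle n;e,x,b^1\rangle$.
\item Suppose that no outcome of $\sigma$ from $Q$ reaches the error state. Then there is a policy $\xi$, computable from $\sigma$, with the following property. For all $e$ and $b$, some outcome of $\sigma$ with public bits $e$ has the control states of $M$ on $\langle n;e,\xi(e),b\rangle$, and has $x^1_t=\xi(e)_t$ as long as $q_t$ is not final.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cell $c_1$ is not visited before step $c_1$. So, by induction on $t$, the control state is correct and the register holds the content of cell $c_1$. Hence T1 and T2 succeed. Tests T3--T5 apply only while both agents simulate the same run, and then they are true statements about that run.

(2) Fix $e$. We consider only outcomes in which each sequence $m^i$ contains at most one $1$ and, before round $n$, the bits $b^i_t$ are $0$ and the agents play fixed actions. On these outcomes, the actions of agent $i$ depend only on $(b^i,c_i)$. Every combination of $(b^1,c_1)$ with $(b^2,c_2)$ occurs. Let $\xi(e)_t$ be the value of $x^2_t$ when $(b^2,c_2)=(0^\omega,\infty)$. This defines a policy computable from $\sigma$.

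Fix $b$ and consider the run of $M$ on $\langle n;e,\xi(e),b\rangle$. We prove the following by induction on $t\ge n$, as long as the state of this run at step $t$ is not final:
\begin{itemize}
\item[(a)] if $b^1=b$, then $q_t$ is the state at step $t$, and $x^1_t=\xi(e)_t$;
\item[(b)] if $b^i=b$, then agent $i$ signals in round $t$ iff $c_i=\hd_t$;
\item[(c)] if $b^1=b$, then $a^1_t$ is the symbol scanned at step $t$.
\end{itemize}

The first half of (a) follows from (a) and (c) in the previous round. So the tests are active in round $t$ whenever $b^1=b$. Test T1, with $(b^2,c_2)=(0^\omega,\infty)$, gives the second half.

For (b), we are free to choose the input of the other agent $j$, and we take $b^j=b$. Let $c_i=\hd_t$. If $t=n$, agent $i$ signals by T5. If $t>n$, take $c_j=\hd_{t-1}$. By induction, agent $j$ signalled in round $t-1$ and $v_{t-1}$ is the true move, so agent $i$ signals by T5. Now let $c_i\ne\hd_t$, and take $c_j=\hd_t$. We have just shown that $j$ signals, so $i$ does not, by T4.

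For (c), the induction hypothesis and (a) show that the register holds the true content of cell $c_1$ whenever $c_1\le t$. By (b) and T2, agent 1 announces the scanned symbol on input $(b,\hd_t)$. By T3, so does agent 2 on input $(b,\infty)$. By T3 again, so does agent 1 on every input $(b,c_1)$.

If the run enters the final state, (a) and (c) show that the monitor enters it at the same step. So any of the outcomes considered with $b^1=b$ is as required. \qed
\end{proof}

\paragraph{Drivers.} It remains to label $\G_M$. A \emph{driver} is a finite automaton, added to the states and invisible to the agents, that watches the monitor and walks through $D$. The letters of its walk are the labels. A \emph{lap} of a loop is a closed walk that visits exactly its states. We use two kinds of driver.

Suppose that $D$ has loops $C_0\to C_1$, or $C_0\to C_1\to C_2$. Let a nondecreasing \emph{phase}, initially $0$, be computed with finite memory along the path. The driver walks to $C_0$ and runs laps. After a lap of $C_k$, it walks on to $C_{k+1}$ if the phase exceeds $k$. The resulting word is in $L$ iff the loop numbered by the last phase is accepting.

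Suppose instead that an accepting loop $C$ lies inside a rejecting loop $C'$. The driver walks to a state of $C$ and runs laps from there. It takes a lap of $C'$ if the monitor has ticked or been in error since the previous lap began, and a lap of $C$ otherwise. The word is in $L$ iff there is no error and there are finitely many ticks.

\begin{proposition}\label{prop:univ}
Let $L$ have pattern P4. From a code of a $\Pi^1_1$ set $P\subseteq2^\omega$ one can compute an iCGS $\G_P$ such that $\{1,2\}$ wins $L$ from $s_0$ iff Player I wins $GS(P)$. Moreover, each winning strategy of $\{1,2\}$ computes a winning strategy of Player I.
\end{proposition}
\begin{proof}
Take $R$ as in F2. On input $\langle1;e,x,b\rangle$, the machine $M$ puts $\alpha=x_1e_2x_2e_3\cdots$ and reads $b$ as $0^{y_0}1\,0^{y_1}1\cdots$. For $k=0,1,\dots$ in turn, it reads enough input to know $\alpha|k$ and $y|k$. It ticks once if $R(\alpha|k,y|k)$ holds, and otherwise idles forever. It has no final state. So $M$ ticks infinitely often iff $b$ codes an infinite sequence $y$ with $R(\alpha|k,y|k)$ for all $k$. Therefore
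\begin{equation}\label{eq:P}
\alpha\in P\iff\text{for every $b$, $M$ ticks finitely often on }\langle1;e,x,b\rangle .
\end{equation}
Let $\G_P$ be $\G_M$ with the second kind of driver. Policies are exactly the strategies of Player I. If $\xi$ wins $GS(P)$, the agents win by being honest for $\xi(e)$, by Lemma~\ref{lem:sim}(1) and (\ref{eq:P}). Conversely, a winning strategy of the agents avoids errors. The policy given by Lemma~\ref{lem:sim}(2) then wins $GS(P)$, by (\ref{eq:P}). \qed
\end{proof}

\section{The Classification Theorem}\label{sec:class}

We can now state the first main result. Completeness is with respect to many-one reductions.

\begin{theorem}\label{thm:class}
For every objective $L$, the complexity of $\Win(L)$ is as follows. The lower bounds hold for a coalition of two agents.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Patterns in $D$ & $\Win(L)$ & Example\\
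\midrule
neither P1 nor P2 & decidable & $Xp$\\
P1, not P2 & $\Sigma^0_1$-complete & $Fp$\\
P2, not P1 & $\Pi^0_1$-complete & $Gp$\\
P1 and P2, not P3 & $\Sigma^0_2$-complete & $Fp\wedge Gr$\\
P3, not P4 & $\Sigma^1_1$-complete & $Gp\vee Fr$,\ \ $GFp$\\
P4 & $\Sigma^1_2$-complete & $FGp$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
\emph{Upper bounds.} Both the outcomes of a strategy and the strategies themselves are the branches of finitely branching trees, so K\"onig's lemma applies to both. Call a state of $D$ \emph{live} if an accepting loop is reachable from it.

Without P1, a word is in $L$ iff its run stays live. So $A$ wins iff, for every $m$, it can keep the run live for $m$ steps. This is $\Pi^0_1$.

Without P2, a word is in $L$ iff its run reaches a state from which no rejecting loop is reachable. So $A$ wins iff it can force this within some number of steps. This is $\Sigma^0_1$. If P1 is absent too, the problem is decidable.

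Without P3, let $O$ be the set of states from which no occurrence of P1 is reachable. A word is in $L$ iff its run stays live and reaches $O$. Indeed, an accepting loop lies in $O$, while a live rejecting loop begins an occurrence of P1. So $A$ wins iff there are $n$ and an $n$-step strategy that forces a visit to $O$ and that, for every $m\ge n$, extends to an $m$-step strategy keeping the run live. This is $\Sigma^0_2$.

Without P4, take a deterministic B\"uchi automaton for $L$, by F1. A strategy wins iff for every $n$ there is $m$ such that all outcomes visit an accepting state between times $n$ and $m$. This is arithmetical in the strategy, so $\Win(L)$ is $\Sigma^1_1$.

In general, ``some strategy has all its outcomes in $L$'' is $\Sigma^1_2$.

\emph{Lower bounds.} In each case an error will make the coalition lose. By Lemma~\ref{lem:sim}, the coalition then wins iff, for some policy, all the corresponding runs of $M$ are successful. Our machines ignore $e$, so it suffices to consider a single sequence $x$.

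For P1, let $M$ ignore its input and reach its final state iff a given program halts. Use the loops $-\to+$, with phase $1$ entered when the final state is reached. The coalition wins iff the program halts.

For P2, let $M$ tick iff a given program halts. Use the loops $+\to-$, with phase $1$ entered on a tick or an error. The coalition wins iff the program does not halt.

For P1 and P2 together, consider a statement $\exists n\ge1\,\forall m\,R(n,m)$ with $R$ computable. The machine looks for the first $n$ with $x_n=1$, and then ticks if it finds an $m$ with $\neg R(n,m)$. It has no final state. Take two copies of $\G_M$ that the agents cannot distinguish, and let $Q$ consist of their initial states. The first copy uses $+\to-$, with phase $1$ entered on a tick or an error. The second uses $-\to+$, with phase $1$ entered when $x^1_t=1$. A strategy wins in the first copy only if it avoids errors and ticks, and in the second only if $x$ contains a $1$. So the coalition wins iff the statement is true.

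For P3, take a computable tree $T\subseteq\omega^{<\omega}$. Whether $T$ has an infinite branch is $\Sigma^1_1$-complete. The machine reads its input from left to right and decodes $x$ as $0^{y_0}1\,0^{y_1}1\cdots$. If the sequence decoded so far leaves $T$, it ticks and idles forever. Otherwise, it ticks when it meets the first $1$ of $b$, and enters the final state at the next $1$ of $x$. Use the loops $+\to-\to+$, with phase $1$ entered on a tick or an error, and phase $2$ in the final state. The run with $b=0^\omega$ succeeds iff the decoded sequence stays in $T$. Given that, the other runs all succeed iff $x$ has infinitely many $1$s. So the coalition wins iff $T$ has an infinite branch.

For P4, take the family $(P_k)$ of F2. Apply Proposition~\ref{prop:univ} to the set of plays in which the moves of Player I form a member of $P_k$. The coalition wins iff $P_k\ne\emptyset$. \qed
\end{proof}

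\begin{remark}
Except in the $\Sigma^0_2$ row, $Q$ is one state that all agents recognise, so the lower bounds hold in all three semantics. In that row $Q$ is an indistinguishability class, which covers the subjective and common knowledge semantics.

The agents in $\G_M$ never communicate, and the bit $e$ was not needed above. So realisability for two independent processes \cite{PR90} is $\Sigma^1_2$-complete as well, for specifications given by deterministic co-B\"uchi automata.
\end{remark}

We also obtain the exact replacement for finite-memory strategies.

\begin{corollary}
A coalition that wins an objective has a $\Delta^1_2$ winning strategy. Conversely, let $L$ have pattern P4 and let $r\subseteq\omega$ be $\Delta^1_2$. Then there is an iCGS in which $\{1,2\}$ wins $L$, and every winning strategy computes $r$.
\end{corollary}
\begin{proof}
The codes of winning strategies form a $\Pi^1_1$ set, so F3 gives the first claim. For the second, the singleton $\{r\}$ is $\Sigma^1_2$. Hence there is a nonempty $\Pi^1_1$ set $P'\subseteq2^\omega$ all of whose members carry $r$ on their even bits. Apply Proposition~\ref{prop:univ} to the set of plays in which the moves of Player I form a member of $P'$. \qed
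\end{proof}

\section{Knowledge Games and Fixpoints}\label{sec:know}

In this section we pass to a game of perfect information. As in \cite{BDMT}, its moves are partial strategies on neighbourhoods.

\begin{definition}[Knowledge Game \cite{BKP}]
The knowledge game of $(\G,A,Q,L)$ is played by \textsc{Coordinator} and \textsc{Spoiler} on fronts, starting from $Q_0=Q$. At $Q_t$:
\begin{enumerate}
\item \textsc{Coordinator} picks a partial strategy $\gamma$ for $A$ on $Q_t$;
\item \textsc{Spoiler} picks a connected component $Q_{t+1}$ of $succ(Q_t,\gamma)$ under $\bigcup_{i\in A}\sim_i$.
\end{enumerate}
A path \emph{runs through} the play if its prefix of time $t$ is in $Q_t$ for every $t$. \textsc{Coordinator} wins iff all paths through the play have their word in $L$.
\end{definition}

\begin{lemma}[\cite{BKP}]\label{lem:know}
\textsc{Coordinator} has a winning strategy iff $A$ wins $L$ from $Q$.
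\end{lemma}
\begin{proof}
If $\sigma$ wins $L$, \textsc{Coordinator} wins by playing its restrictions. Conversely, fix a winning strategy of \textsc{Coordinator}. Two fronts of the same time, reached by different choices of \textsc{Spoiler}, are disjoint and contain no $\sim_i$-related histories. This holds where the choices first differ, and persists by perfect recall. So the moves of \textsc{Coordinator} combine into one partial strategy, which we extend to a strategy. Each of its outcomes runs through a play won by \textsc{Coordinator}. \qed
\end{proof}

Let $L$ be a recurrence objective. Let $H$ be the set of histories whose word leads a deterministic B\"uchi automaton for $L$ to an accepting state. We attach to each front $Q_t$ a subset $R_t$, with $R_0=\emptyset$ and
\[
R_{t+1}=\begin{cases}Q_{t+1}\setminus H&\text{if }R_t=\emptyset,\\
\{h\in Q_{t+1}\setminus H\mid h\text{ extends a member of }R_t\}&\text{otherwise.}\end{cases}
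\]
Let $B$ be the set of pairs $(Q',R')$ with $R'=\emptyset$. Let $Pre(Z)$ be the set of pairs from which \textsc{Coordinator} can force the next pair into $Z$.

\begin{lemma}\label{lem:break}
For a recurrence objective $L$, \textsc{Coordinator} wins a play iff $R_t=\emptyset$ infinitely often. Hence $A$ wins $L$ from $Q$ iff
\begin{equation}\label{eq:fix}
(Q,\emptyset)\in\nu Z.\,\mu Z'.\,\big(B\cap Pre(Z)\big)\cup Pre(Z').
\end{equation}
\end{lemma}
\begin{proof}
If $R_t\neq\emptyset$ from some time on, K\"onig's lemma gives a path through the play that eventually stays in the sets $R_t$. Its word is not in $L$. Conversely, suppose that a path through the play avoids $H$ after time $t$. If $R_s=\emptyset$ for some $s\ge t$, the path is in all later sets $R_{s'}$. So these sets are empty only finitely often. The knowledge game is thus a B\"uchi game on pairs, and (\ref{eq:fix}) is the usual formula for its winning region. Conclude by Lemma~\ref{lem:know}. \qed
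\end{proof}

The objectives $Xp$, $Gp$ and $p\,U r$ are recurrence objectives. Treating subformulas as atoms, we get a fixpoint characterisation of every ATL operator, over finite sets of histories. For ATL$^*$, no enrichment of this kind can succeed.

\begin{theorem}\label{thm:fix}
For an objective $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is a recurrence objective.
\item There are a sentence $\theta$ of least fixed-point logic and, for each instance of $\Win(L)$, a countable structure computable uniformly from the instance, such that the instance is positive iff its structure satisfies $\theta$.
\item From each instance of $\Win(L)$ one can compute a code of a two-player Borel game of perfect information on $\omega$, such that the instance is positive iff Player I wins.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. Take the structure of pairs and moves, and the formula (\ref{eq:fix}).

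$2\Rightarrow3$. The truth of a least fixed-point sentence in any structure is decided by its evaluation game, a parity game whose positions are subformulas with assignments \cite{Graedel}. For a computable structure, this game is computable.

$3\Rightarrow1$. By Borel determinacy, Player I wins iff every strategy of Player II is defeated by some sequence of moves. This statement is $\Pi^1_2$. So $\Win(L)$ is not $\Sigma^1_2$-complete, by F2. Theorem~\ref{thm:class} excludes P4, and F1 applies. \qed
\end{proof}

The structure in item 2 may contain histories, finite sets of histories, partial strategies and arithmetic, and the fixpoints may have any arity. So $\co{1,2}FG\,p$ is not definable in the epistemic $\mu$-calculus, even after adding past operators, common knowledge and one-step strategic operators.

\begin{remark}
Call an instance \emph{observable} if states that some member of $A$ confuses have the same label. Then all paths through a play have the same word, so the knowledge game is Borel. By Theorem~\ref{thm:fix}, no algorithm turns instances of $\Win(FG\,p)$ into equivalent observable instances, whatever their objectives. For coalitions, observability is therefore a real restriction.
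\end{remark}

\section{The Determinacy Property}\label{sec:det}

A winning strategy of \textsc{Spoiler} is a single rule that defeats every plan of the coalition, seeing the plan only one step at a time. We now ask whether such a rule exists whenever the coalition cannot win.

\begin{theorem}[Gale-Stewart theorem for knowledge games]\label{thm:det}
Let $L$ be an objective.
\begin{enumerate}
\item If $L$ is a recurrence objective, all knowledge games with objective $L$ are determined.
\item Otherwise, the statement ``all knowledge games of finite iCGS with objective $L$ are determined'' is equivalent over ZFC to the existence of $0^\sharp$. This remains so for coalitions of two agents.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case the game is a B\"uchi game, by Lemma~\ref{lem:break}.

For the second, the moves of a knowledge game are finite objects and its rules are decidable. The winning condition quantifies universally over paths, so it is $\Pi^1_1$. If $0^\sharp$ exists, the game is determined, by F4.

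Conversely, assume that the knowledge games with objective $L$ and two agents are determined. Let $P\subseteq2^\omega$ be $\Pi^1_1$. By F4, it suffices to show that $GS(P)$ is determined. Consider the knowledge game of $\G_P$ from $\{s_0\}$. If \textsc{Coordinator} wins it, Player I wins $GS(P)$, by Lemma~\ref{lem:know} and Proposition~\ref{prop:univ}.

Suppose that \textsc{Spoiler} has a winning strategy. Both agents observe $e$, so all histories in a connected front have the same public bits. Player II plays $GS(P)$ by maintaining a play of the knowledge game in which \textsc{Spoiler} follows this strategy. The first move of \textsc{Coordinator} is forced, and \textsc{Spoiler} picks $Q_1$. When Player I plays $x_t$, \textsc{Coordinator} prescribes on $Q_t$ the honest actions for $x_1,\dots,x_t$. These form a partial strategy, since each agent's honest action depends only on these bits and its own observations. \textsc{Spoiler} answers with $Q_{t+1}$, and Player II plays the bit $e_{t+1}$ of that front.

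\textsc{Spoiler} wins the resulting play, so some path through it has its word outside $L$. On this path both agents are honest for $x$. By Lemma~\ref{lem:sim}(1), it has no error and follows the run of $M$ on $\langle1;e,x,b^1\rangle$. This run must then tick infinitely often. By (\ref{eq:P}), $x_1e_2x_2\cdots\notin P$. So Player II wins $GS(P)$. \qed
\end{proof}

In particular, in the constructible universe there is a finite iCGS with two agents whose knowledge game for $FG\,p$ is not determined.

\section{Nested Formulas}\label{sec:nest}

In this section we determine the degree of model checking: given $\G$, a history $h$ and a formula $\phi$, does $\phi$ hold at $h$?

Let $Y\subseteq\omega$. For ATL, let $J(Y)$ be the complement of the halting problem relative to $Y$. For ATL$^*$, let $J(Y)$ be the complete $\Sigma^1_2(Y)$ set of F2. In both cases put $Y_0=\emptyset$ and $Y_{j+1}=J(Y_j)$. The Turing degrees of the $Y_j$ are strictly increasing.

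\begin{theorem}\label{thm:nest}
The following hold for both ATL and ATL$^*$.
\begin{enumerate}
\item Under the objective semantics, model checking is Turing equivalent to $Y_1$.
\item Under the subjective and the common knowledge semantics, model checking formulas of depth at most $j$ is Turing equivalent to $Y_j$, uniformly in $j$.
\end{enumerate}
In the second case the whole logic has the degree of $\bigoplus_jY_j$, which for ATL is that of true first-order arithmetic. Moreover, each level of nesting adds expressive power.
\end{theorem}
\begin{proof}
\emph{Objective semantics.} Two extensions of $h$ are $\sim_i$-related iff their parts from the last state of $h$ onwards are. So, by induction on formulas, truth at $h$ depends only on that state. We label the states bottom-up, with one query to $Y_1$ for each state and coalition operator. The upper bounds of Theorem~\ref{thm:class} are uniform in $D$, so this is effective. The lower bounds come from the same theorem.

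\emph{Upper bound in item 2.} The upper bounds of Theorem~\ref{thm:class} use only that the tree of histories is computable and finitely branching. They hold from any front, and relative to any labelling of histories. So, if formulas of depth $j$ are decidable from $Y_j$, those of depth $j+1$ are decidable from $J(Y_j)$, uniformly.

\emph{Lower bound in item 2.} There is an oracle program $N$ with the following property: $k\in J(Y)$ iff there is $z\in2^\omega$ such that, for all $b$, the run $N^Y(k,z,b)$ is \emph{good}. For ATL, good means that it never ticks, and $N$ ticks when the $k$-th oracle program halts. For ATL$^*$, good means that it ticks finitely often, and $N$ is built from F2 as in Proposition~\ref{prop:univ}.

Fix a computable $\rho:\omega\to\omega$ that takes every value infinitely often. Let each $x_t$ be a pair of bits, a \emph{claim} and a bit of $z$. On input $\langle n;e,x,b\rangle$, the machine $M$ simulates $N(\rho(n),z,b)$. It answers an oracle query $k$ with the claim of the least round $t\ge n$ such that $\rho(t+1)=k$. It has no final state.

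We extend $\G_M$ by a public \emph{level}, initially $j+1$. In any round, nature may lower a positive level by one. This starts the monitor afresh, keeping only its information on $c_1$ and $c_2$. We add an agent $0$ that has one action and observes only the level and $e$. Let $A=\{0,1,2\}$. In both semantics, the front of a history $h$ from $s_0$ is then the set of all histories with the public observations of $h$. This is the front required in Lemma~\ref{lem:sim}.

The atom $at_\ell$ says that the level is $\ell$, and $new_\ell$ that it has just become $\ell$. The atom $bad$ says that the monitor is ticking or in error. The atom $claim$ gives agent 1's claim in the previous round. Let $\phi_0=\bot$ and, for $1\le\ell\le j$, let $\chi_\ell=new_{\ell-1}\to(claim\leftrightarrow\phi_{\ell-1})$ and
\[
\phi_\ell=\begin{cases}\co A\,G\big(\chi_\ell\wedge(at_\ell\to\neg bad)\big)&\text{for ATL},\\
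\co A\big(G\chi_\ell\wedge FG(at_\ell\to\neg bad)\big)&\text{for ATL}^*.\end{cases}
\]
The formula $\phi_\ell$ has depth $\ell$. We show, by induction on $\ell$, that at a history of time $n$ satisfying $new_\ell$,
\begin{equation}\label{eq:level}
\phi_\ell\text{ holds}\iff\rho(n)\in Y_\ell .
\end{equation}
This is clear for $\ell=0$. Let $\ell\geq1$, and call the claim of round $t$ \emph{correct} if it is the truth value of $\rho(t+1)\in Y_{\ell-1}$. By induction, $G\chi_\ell$ says that agent 1's last claim on level $\ell$, if there is a last one, is correct. If all claims from round $n$ on are correct, $M$ simulates $N$ with oracle $Y_{\ell-1}$.

Suppose that $\rho(n)\in Y_\ell$, with witness $z$. The agents play honestly for the sequence $x$ made of $z$ and the correct claims. By Lemma~\ref{lem:sim}(1), this strategy witnesses $\phi_\ell$.

Conversely, let $\sigma$ witness $\phi_\ell$. The outcomes that stay on level $\ell$ have no error. Apply Lemma~\ref{lem:sim}(2) to them, and put $x=\xi(0^\omega)$. Nature may lower the level after any round, so all claims in $x$ are correct. For every $b$, the run of $M$ on $\langle n;0^\omega,x,b\rangle$ occurs on an outcome that stays on level $\ell$, so it is good. Hence $\rho(n)\in J(Y_{\ell-1})=Y_\ell$. This proves (\ref{eq:level}).

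Nature may enter level $j$ at any time $n\geq1$, so (\ref{eq:level}) reduces $Y_j$ to model checking $\phi_j$, uniformly in $j$. Finally, if $\phi_j$ were equivalent to a formula of smaller depth, $Y_j$ would be computable from $Y_{j-1}$, which is false. \qed
\end{proof}

\section{Conclusions and Future Work}

We have located the strategic abilities of imperfectly informed coalitions with perfect recall in the arithmetical and analytical hierarchies, for every $\omega$-regular objective (Theorem~\ref{thm:class}) and for nested formulas (Theorem~\ref{thm:nest}). Recurrence objectives are exactly those that admit a fixpoint characterisation (Theorem~\ref{thm:fix}). They are also exactly those whose knowledge games are determined without a large cardinal assumption (Theorem~\ref{thm:det}).

Two questions remain. Under the subjective semantics, our lower bound for nested formulas uses a coalition of three agents, and we have not determined the degree for two. Also, Theorem~\ref{thm:det} restricts the objective and leaves the information of the agents arbitrary. It would be useful to know which restrictions on information, such as hierarchical observation, give determinacy in ZFC for all $\omega$-regular objectives.

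\end{document}
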